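\documentclass[11pt,twoside]{amsart}

\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem*{TheP}{Prototype Result}
\newtheorem*{TheM}{Main Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\sff}{I\!I}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}

\begin{document}

\title{Conformal Non--orientable Surfaces in the 4--Sphere}
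\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C42,53A30,14H51}


\begin{abstract}
  We prove that every conformal structure on the closed non--orientable
  surface of genus $k$ is induced by a Willmore immersion into $S^4$ of energy
  $2\pi(k+2)$, and that this bound cannot be lowered in any codimension.  We
  also solve the constrained Willmore minimization problem in $S^4$ for all
  conformal structures and all normal Euler numbers $e$ with $|e|\geq 2k$, and
  obtain the bound $4\pi(k+2)$ for the normalized first eigenvalue of the
  Laplacian.  The proof combines line bundles on real curves without real
  points with a sharp energy estimate for long M\"obius bands.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{constrained Willmore problem} asks for the least value of the
Willmore energy $\W(f)=\int_X|\mH|^2\,dA$ (with $\mH$ denoting the mean
curvature vector) among the conformal immersions $f\colon X\to\R^n$ of a
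closed surface $X$ with a given conformal structure, see \cite{Bo,KL,KS}.  We
write $\W_n(X)$ for the infimum.  Since $\W$ is M\"obius invariant, the target
may equally be taken to be $S^n$.

As the conformal structure varies, the function $\W_n$ has two extreme values.
Its infimum is the subject of the Willmore conjecture, proven by Marques and
Neves \cite{MN} for $n=3$ and, for tori in all codimensions, in a recent
preprint of Ni and Wang \cite{NW}.  Its supremum is the energy needed to
realize \emph{every} conformal structure.  We determine the supremum for all
non--orientable surfaces and all $n\geq4$.

The model for our theorem is the projective plane, which has only one
conformal structure.

\begin{TheP}[Li, Yau \cite{LY}]
  Every immersion $\RP^2\to\R^n$ has $\W\geq6\pi$.  This value is attained by
  the Veronese surface in $S^4$.
\end{TheP}

The Veronese surface is \emph{super conformal}: it is the twistor projection of
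a holomorphic curve in $\CP^3$, namely the twisted cubic.  In the language of
Bohle's classification \cite{Bo} of constrained Willmore tori it is of
``holomorphic type''.  We show that surfaces of this kind give the optimal
bound in every genus.  By a non--orientable surface of genus $k$ we mean the
connected sum of $k$ projective planes, so that $\chi=2-k$.

\begin{TheM}
  Let $k\geq 1$ and $n\geq4$, and let $X$ range over the conformal structures
  on the closed non--orientable surface of genus $k$.  Then
  \[ \sup_X\ \W_n(X)=2\pi(k+2). \]
  Moreover, every such $X$ admits a super conformal, and hence Willmore,
  conformal immersion into $S^4$ with $\W=2\pi(k+2)$.
\end{TheM}

The answer is not the one suggested by the orientable case.  A Riemann surface
of genus $g$ carries a meromorphic function of degree at most $(g+3)/2$, which
is a branched conformal map of energy at most $\pi(8-\chi)$.  Our bound equals
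$\pi(8-2\chi)$, so it grows twice as fast.  It also exceeds what a count of
parameters predicts.  Our immersions come from curves of degree $k+2$ in
$\CP^3$, whereas Brill--Noether theory maps the oriented double cover of $X$
to $\CP^3$ with degree about $3k/4$.  In the worst case neither these curves
nor any other immersions lead to an improvement.

The theorem and its corollaries extend the following earlier results:
\begin{itemize}
\item The case $k=1$ is the prototype result (Li, Yau 1982, \cite{LY}).
\item The case $k=2$ is essentially known.  There are super conformal Klein
  bottles of energy $8\pi$, and Klein bottles with degenerating conformal
  structure have energy at least $8\pi$ in the limit (Breuning, Hirsch,
  M\"ader--Baumdicker 2017, \cite{BHM}).
\item Every metric on a non--orientable surface of genus $k$ satisfies
  $\lambda_1\Area\leq16\pi\lfloor(k+2)/2\rfloor$ (Karpukhin 2016, \cite{Ka}).
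  Corollary~\ref{cor:eigenvalue} replaces the right hand side by $4\pi(k+2)$.
\end{itemize}
The use of twistor projections to immerse arbitrary Riemann surfaces into
$S^4$ goes back to Bryant \cite{Br}, and their minimizing property to Wintgen
\cite{Wi} and Friedrich \cite{Fr}.

We do not determine $\W_n(X)$ for an individual $X$, nor the supremum for
$n=3$.  Our methods also leave open Kusner's conjecture that $\W\geq6\pi$ for
all surfaces other than the sphere.  For $n=4$ and non--zero normal Euler
number this was recently settled in \cite{BK,CLW}.

The proof has the following steps:
\begin{itemize}
\item Construction of a line bundle of degree $k+2$ on the oriented double
  cover of $X$ to which the deck transformation lifts with square $-1$.  Its
  sections define a conformal map $X\to S^4$ of energy $2\pi(k+2)$.
\item Proof that this map is an immersion if the bundle is generic.
\item Proof that the trace free second fundamental form of a long M\"obius
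  band carries at least as much energy as that of the Veronese surface, up to
  a small error.
\item Summation of this estimate over $k$ disjoint M\"obius bands.
\end{itemize}
The eigenvalue method of \cite{LY} does not suffice for the third step.  It
gives the right constant only if the band is attached to the rest of the
surface along a neck of multiplicity one.  We show that the multiplicity is
close to an integer, and that for multiplicity two or more the Gauss--Bonnet
formula gives the same constant.

Section~\ref{sec:basics} collects the curvature identities we need.  The
immersions are constructed in Section~\ref{sec:bundles}, and M\"obius bands are
treated in Section~\ref{sec:bands}.  Section~\ref{sec:proof} contains the
detailed form of the main theorem and its corollaries.

\section{Non--orientable Surfaces and Their Willmore Energy}
\label{sec:basics}

Throughout, $X$ is a closed connected non--orientable surface of genus $k$
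with a conformal structure.  Its oriented double cover $Y$ is a Riemann
surface of genus $g=k-1$.  The deck transformation $\sigma\colon Y\to Y$ is an
anti--holomorphic involution without fixed points.

\subsection{Surfaces in $\R^n$}
Let $f\colon X\to\R^n$ be an immersion with second fundamental form $\sff$,
mean curvature vector $\mH=\frac12\operatorname{tr}\sff$ and Gauss curvature
$K$.  For $U\subset X$ put
\[ \E(f,U)=\int_U(|\mH|^2-K)\,dA=\frac12\int_U|\mathring{\sff}|^2\,dA. \]
The integrand is non--negative and pointwise invariant under M\"obius
transformations.  The Gauss--Bonnet formula gives
\begin{equation}\label{eq:WE}
  \W(f)=\E(f,X)+2\pi(2-k).
\end{equation}
We will also use the pointwise relations
\begin{equation}\label{eq:pointwise}
  |\sff|^2=4|\mH|^2-2K,\qquad 2|K|\leq|\sff|^2,\qquad 2|\mH|^2\leq|\sff|^2.
\end{equation}

\subsection{Surfaces in $\R^4=\H$}
We regard a conformal immersion $f\colon X\to\H$ as a $\sigma$--invariant map
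on $Y$ and use the conventions of \cite{BFLPP,Bo}, in which $*dz=i\,dz$ for a
holomorphic coordinate $z$.  The right normal $R\colon Y\to S^2\subset\Im\H$
is defined by $*df=-df\,R$.  Its derivative is the sum of
\[ dR'=\tfrac12(dR-R{*}dR)\qquad\text{and}\qquad dR''=\tfrac12(dR+R{*}dR). \]
By Chapter~7 of \cite{BFLPP}, every tangent vector $v$ satisfies
\begin{equation}\label{eq:dR}
  |dR'(v)|^2=|\mH|^2|df(v)|^2,\qquad
  |dR''(v)|^2=(|\mH|^2-K-K^\perp)|df(v)|^2,
\end{equation}
where $K^\perp$ is the normal curvature with respect to a suitable orientation
of $\R^4$.  The function $K^\perp$ descends to $X$, and the integer
\[ e(f)=\frac1{2\pi}\int_XK^\perp\,dA \]
is the \emph{normal Euler number} of $f$.  By Whitney's congruence it is even.
A reflection of $\R^4$ changes the sign of $K^\perp$.  Thus \eqref{eq:dR}
contains Wintgen's inequality $|\mH|^2-K\geq|K^\perp|$, and
\begin{equation}\label{eq:wintgen}
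  \W(f)\geq2\pi\big(2-k+|e(f)|\big).
\end{equation}
Equality holds if and only if $dR''\equiv0$ for $f$ or for its mirror image,
and $f$ is then called \emph{super conformal}.  Such an immersion minimizes
$\W$ in its regular homotopy class and is therefore a Willmore surface.

\section{Line Bundles of Quaternionic Type}
\label{sec:bundles}

\subsection{Main result of the section}

\begin{Pro}\label{pro:existence}
  For every integer $d\geq k+2$ with $d\equiv k \pmod 2$ there is a conformal
  immersion $f\colon X\to\R^4$ which is super conformal and has
  $\W(f)=2\pi d$.
\end{Pro}

The proof is given in Section~\ref{sec:twistor}.

\subsection{Choice of the bundle}
A holomorphic line bundle $\Lambda$ over $Y$ is of \emph{quaternionic type} if
$\sigma$ lifts to an anti--holomorphic, fiberwise anti--linear map
$\tau\colon\Lambda\to\Lambda$ with $\tau^2=-1$.  The formula
$(\tau s)(p)=\tau(s(\sigma p))$ then makes $H^0(\Lambda)$ a quaternionic
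vector space, so its complex dimension $h^0(\Lambda)$ is even.  If $D$ is a
$\sigma$--invariant divisor, then $\Lambda(D)$ is again of quaternionic type.

The next lemma is classical, see \cite{BHH}.  We include the short proof.

\begin{Lem}\label{lem:parity}
  There is a line bundle of quaternionic type in every degree
  $d\equiv k\pmod2$.
\end{Lem}

\begin{proof}
  Since $X$ is 2--dimensional, the classifying map $X\to\RP^\infty$ of the
  covering $Y\to X$ is homotopic to a smooth map into $\RP^2$.  This lifts to
  a map $Y\to\CP^1$ which takes $\sigma$ to the antipodal map.  Right
  multiplication by $j$ on $\C^2=\H$ lifts the antipodal map to the
  tautological bundle.  By pulling back we obtain a smooth complex line bundle
  over $Y$ with an anti--linear lift $\tau$ of $\sigma$ such that $\tau^2=-1$.
  The average of any $\dbar$--operator and its conjugate under $\tau$ is a
  holomorphic structure of quaternionic type.

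  Twisting by multiples of $p+\sigma p$ changes the degree $d$ by any even
  number.  For large $d$ the Riemann--Roch theorem gives $h^0=d+1-g$.  This
  number is even, so $d\equiv g+1=k \pmod 2$.
\end{proof}

For $p\in Y$ let $D_p$ denote the divisor $2p+2\sigma p$.

\begin{Lem}\label{lem:generic}
  There is a line bundle $\Lambda$ of quaternionic type and degree $k+2=g+3$
  such that $H^0(\Lambda(-D_p))=0$ and $H^1(\Lambda(-D_p))=0$ for all
  $p\in Y$.
\end{Lem}

\begin{proof}
  The bundles $\Lambda(-D_p)$ have degree $g-1$, so $h^0=h^1$.  They are of
  quaternionic type.  If one of them has a non--zero section, it therefore
  belongs to
  \[ W^1_{g-1}=\{M\in\Pic^{g-1}(Y)\mid h^0(M)\geq2\}. \]
  For $g\leq2$ this set is empty and any $\Lambda$ provided by
  Lemma~\ref{lem:parity} will do.  For $g\geq3$, Martens' theorem
  \cite[Chapter IV, Theorem 5.1]{ACGH} states that $W^1_{g-1}$ has complex
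  dimension at most $g-3$.

  Let $g\geq 3$, and fix a bundle $\Lambda_0$ of quaternionic type and degree
  $g+3$ with holomorphic structure $\dbar$.  For $\beta$ in the space
  $\Omega\cong\C^g$ of anti--holomorphic 1--forms, let $\Lambda_\beta$ be the
  bundle with holomorphic structure $\dbar+\beta$.  The fixed points of the
  anti--linear involution $\beta\mapsto\overline{\sigma^*\beta}$ are a real
  form $\Omega_\R\cong\R^g$ of $\Omega$, and $\Lambda_\beta$ is of
  quaternionic type for $\beta\in\Omega_\R$.  Consider the real analytic set
  \[ S=\{(p,\beta)\in Y\times\Omega_\R\mid
  \Lambda_\beta(-D_p)\in W^1_{g-1}\}. \]
  For fixed $p$, the map $\beta\mapsto\Lambda_\beta(-D_p)$ is a holomorphic
  covering $\Omega\to\Pic^{g-1}(Y)$.  The fiber of $S$ over $p$ is thus the
  intersection of $\Omega_\R$ with a complex analytic set of dimension at most
  $g-3$.  Along with any germ of a real analytic submanifold of $\Omega_\R$,
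  such a set contains its complexification.  Hence the fiber has real
  dimension at most $g-3$, and $\dim S\leq g-1$.  The projection of $S$ to
  $\Omega_\R$ therefore has measure zero, and we take $\Lambda=\Lambda_\beta$
  with $\beta$ outside this projection.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:existence}}\label{sec:twistor}
Twist the bundle of Lemma~\ref{lem:generic} by an effective
$\sigma$--invariant divisor to obtain a bundle $\Lambda$ of quaternionic type
and degree $d$.  We still have $H^1(\Lambda(-D_p))=0$ for all $p$.  Let
$J_p\cong\C^4$ be the space of pairs of 1--jets of sections at $p$ and
$\sigma p$.  Then the evaluation map $H^0(\Lambda)\to J_p$ is surjective.  It
commutes with $\tau$, which makes $J_p$ a quaternionic plane.

Call a pair $s_1,s_2\in H^0(\Lambda)$ bad at $p$ if its image in $J_p$ is not
a quaternionic basis, or if $s_2$ vanishes at both $p$ and $\sigma p$.  Each of
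these conditions has real codimension~4 and depends real analytically on $p$.
Because $Y$ has real dimension~2, there is a pair which is nowhere bad.  For
this pair,
\begin{itemize}
\item[a)] the sections $s_1,\tau s_1,s_2,\tau s_2$ span $J_p$ over $\C$ for
  every $p\in Y$, and
\item[b)] the sections $s_2$ and $\tau s_2$ have no common zero.
\end{itemize}

In a local holomorphic frame $\xi$ of $\Lambda$ write $s_l=a_l\xi$ and
$\tau s_l=b_l\xi$, and put
\[ \psi_l=a_l+jb_l,\qquad f=\psi_1\psi_2^{-1}. \]
By b), $\psi_2$ has no zeros.  A change of frame multiplies $\psi_1$ and
$\psi_2$ from the right by the same complex function, so $f\colon Y\to\H$ is
well defined.  Furthermore,
\begin{equation}\label{eq:other_point}
  s_l(\sigma p)=-\overline{b_l(p)}\;\tau(\xi_p),\qquad
  (\tau s_l)(\sigma p)=\overline{a_l(p)}\;\tau(\xi_p).
\end{equation}
In the frame $\tau\xi$ the value of $\psi_l$ at $\sigma p$ is thus
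$-\overline{b_l(p)}+j\,\overline{a_l(p)}=\psi_l(p)j$.  Hence $f$ descends to
$X$.

Let $z$ be a holomorphic coordinate at $p$, and write
$\dot\psi_l=\dot a_l+j\dot b_l$ for the derivative with respect to $z$.  Then
\begin{equation}\label{eq:df}
  df=(\dot\psi_1-f\dot\psi_2)\,dz\,\psi_2^{-1}.
\end{equation}
So $f$ is a conformal immersion provided the first factor has no zeros.
Suppose it vanishes at $p$.  Then $\dot\psi_l=\psi_l\lambda$ at $p$ for
$l=1,2$, where $\lambda=\psi_2^{-1}\dot\psi_2$.  Writing
$\lambda=\alpha+j\gamma$ with $\alpha,\gamma\in\C$, this reads
\[ \dot a_l=a_l\alpha-\bar b_l\gamma,\qquad
\dot b_l=b_l\alpha+\bar a_l\gamma. \]
By \eqref{eq:other_point}, the non--zero linear form
$s\mapsto\dot s(p)-\alpha s(p)-\gamma s(\sigma p)$ on $J_p$, defined using the
frames $\xi$ and $\tau\xi$, then vanishes on $s_1,\tau s_1,s_2,\tau s_2$.  This
contradicts a).

It remains to compute the energy.  By \eqref{eq:df} the right normal is
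$R=-\psi_2\,i\,\psi_2^{-1}$.  The form $\omega=d\psi_2\,\psi_2^{-1}$ satisfies
$*\omega=-\omega R$ and $dR=\omega R-R\omega$, so that
\[ R{*}dR=R(\omega+R\omega R)=-dR. \]
Thus $dR''=0$ and $f$ is super conformal.  The map $R$ is the holomorphic map
$[s_2:\tau s_2]\colon Y\to\CP^1$ followed by a conformal diffeomorphism onto
$S^2$.  By b) this holomorphic map has degree $d$.  Now \eqref{eq:dR} gives
\[ 2\W(f)=\int_Y|\mH|^2\,dA=\Area(R)=4\pi d, \]
which proves the proposition.\qed

\section{The Energy of Long M\"obius Bands}
\label{sec:bands}

\subsection{Main result of the section}
For $T>0$ consider the M\"obius band
\[ B_T=\big(\R/2\pi\Z\times[-T,T]\big)\big/\big((x,y)\sim(x+\pi,-y)\big) \]
with the conformal structure of $dx^2+dy^2$.  Its boundary is the circle
$y=T$, and the complement of its core $y=0$ is the cylinder $0<y\leq T$.  We
say that $X$ is \emph{$T$--long} if it contains $k$ disjoint conformally
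embedded copies of $B_T$.  Such $X$ exist for every $T$: choose $k$ disjoint
M\"obius bands, give each the flat metric of $B_T$, and extend the metric to
the whole surface.

In this section $C$, and the constants implicit in $O(\cdot)$, depend on $k$
only.  In particular they do not depend on $n$.

\begin{Pro}\label{pro:band}
  Let $X$ be $T$--long and let $f\colon X\to\R^n$ be a conformal immersion
  with $\W(f)\leq2\pi(k+2)$.  Then each of the $k$ bands satisfies
  \[ \E(f,B_T)\geq4\pi-C\,T^{-1/2}. \]
\end{Pro}

We put $\epsilon=T^{-1/2}$.  Since $\E\geq0$, we may assume that $T$ is as
large as we like, depending on $k$.

\subsection{A reference metric}

\begin{Lem}\label{lem:reference}
  A $T$--long surface $X$ has a smooth conformal metric $h$ with
  $\int_X|K_h|\,dA_h\leq C$ which, on the part $B_{T-2}$ of each band, is a
  constant multiple of $dx^2+dy^2$.
\end{Lem}

\begin{proof}
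  Remove the $k$ cores from $X$.  The coordinate $w=e^{y-T+ix}$ identifies the
  rest of each band with the annulus $e^{-T}<|w|\leq1$, which we complete to
  the disc $|w|\leq1$.  The result is a closed connected surface with
  $\chi=2$, so it is the Riemann sphere.  Choose a global coordinate $z$ on it
  whose pole lies outside the $k$ discs.  On each disc we have $z=\phi(w)$
  with $\phi$ univalent, after replacing $w$ by $\bar w$ if necessary.  Then
  \[ |dz|^2=|\phi'(0)|^2e^{2v}(dx^2+dy^2),\qquad
  v=\log|\phi'(w)/\phi'(0)|+y-T. \]
  By Koebe's distortion theorem, the harmonic function
  $\log|\phi'(w)/\phi'(0)|$ is bounded on $|w|\leq1/2$ by an absolute
  constant.  So is, therefore, the $C^2$--norm of $v$ on $T-2\leq y\leq T-1$.

  Multiply $v$ by a cutoff function of $y$ which vanishes for $y\leq T-2$ and
  equals $1$ for $y\geq T-1$.  This adds a bounded amount of absolute
  curvature to the flat metric $|dz|^2$, and the new metric extends across the
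  cores.  Finally, outside a large disc of the $z$--plane, replace $|dz|^2$ by
  a rotationally symmetric conformal metric of non--negative curvature which
  is smooth at $z=\infty$.  This contributes $4\pi$.
\end{proof}

\subsection{Normalization and choice of a circle}
Fix one of the bands and put $t=T-2$.  The map
\[ (x,y)\mapsto\Big(\frac{\cos x}{\cosh y},\frac{\sin x}{\cosh y},
\tanh y\Big) \]
identifies $B_T$ conformally with the complement of a disc in $\RP^2$.  We
give $\RP^2$ the metric of curvature~$1$.  Its area element is
$d\mu=\cosh^{-2}y\,dx\,dy$, its area is $2\pi$, and the first non--zero
eigenvalue of its Laplacian is $6$.

By Hersch's lemma \cite{He,LY}, a finite measure without atoms on $S^n$ can be
moved by a M\"obius transformation so that its center of mass is the origin.
Composing $f$ with an inverse stereographic projection and such a
transformation, we obtain a conformal immersion
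\begin{equation}\label{eq:balanced}
  F\colon X\to S^n\subset\R^{n+1}\qquad\text{with}\qquad
  \int_{B_{t/2}}F\,d\mu=0.
\end{equation}
From now on $\sff$, $\mH$, $K$ and $dA$ refer to $F$ as an immersion into
$\R^{n+1}$.  The integrand of $\E$ is the same for $F$ as for $f$, and so is
$\W$.  Since $F$ lies in the unit sphere, $|\mH|\geq1$.  By
\eqref{eq:pointwise},
\begin{equation}\label{eq:total}
  2\int_X|K|\,dA\leq\int_X|\sff|^2\,dA=4\W(f)-4\pi(2-k)\leq C.
\end{equation}

On the band let $u=\log|F_x|=\log|F_y|$, and let $\bar u(y)$ be the mean value
of $u$ over $x$.

\begin{Lem}\label{lem:circle}
  There is $s\in[t/2,t-3]$ such that
  \begin{equation}\label{eq:quiet}
    \int_{y=s}\Big(e^{2u}|\sff|^2+|u_x|+|u_y-\bar u'|\Big)\,dx\leq
    C\epsilon^2.
  \end{equation}
\end{Lem}

\begin{proof}
  Write the induced metric as $e^{2U}h$ with $h$ as in
  Lemma~\ref{lem:reference}.  Then $\Delta_hU\,dA_h=K_h\,dA_h-K\,dA$, so
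  $\int_X|\Delta_hU|\,dA_h\leq C$ by \eqref{eq:total}.  On $B_t$ the functions
  $U$ and $u$ differ by a constant.  Lemma~\ref{lem:cylinder} of the appendix
  and \eqref{eq:total} now show that the left hand side of \eqref{eq:quiet},
  integrated over $s\in[t/2,t-3]$, is at most $C$.  This interval has length
  at least $T/4$.
\end{proof}

We fix such an $s$.  The next lemma is the argument of Li and Yau \cite{LY},
applied to a part of $\RP^2$.

\begin{Lem}\label{lem:area}
  We have $\int_{B_s}|\mH|^2\,dA\geq\Area(F|_{B_s})\geq6\pi-C\epsilon^2$.
\end{Lem}

\begin{proof}
  The first inequality holds because $|\mH|\geq1$.  For the second, extend
  $F|_{B_s}$ harmonically over the disc $\RP^2\setminus B_s$ to a map
  $\hat F$ with $|\hat F|\leq1$.  If $F(x,s)=\sum c_le^{ilx}$, the Dirichlet
  integral of $\hat F$ over the disc is
  \[ 2\pi\sum|l|\,|c_l|^2\leq2\pi\sum l^2|c_l|^2=\int_{y=s}e^{2u}\,dx\leq
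  C\epsilon^2, \]
  by \eqref{eq:quiet} and $|\sff|^2\geq2$.  The complement of $B_{t/2}$ has
  $\mu$--measure at most $4\pi e^{-t}\leq C\epsilon^2$.  Together with
  \eqref{eq:balanced} this gives
  \[ \int_{\RP^2}|\hat F|^2\,d\mu\geq2\pi-C\epsilon^2,\qquad
  \Big|\int_{\RP^2}\hat F\,d\mu\Big|\leq C\epsilon^2. \]
  Since $F$ is conformal, the Poincar\'e inequality on $\RP^2$ yields
  \[ 2\Area(F|_{B_s})+C\epsilon^2\geq\int_{\RP^2}|\nabla\hat F|^2\,d\mu
  \geq12\pi-C\epsilon^2. \qedhere \]
\end{proof}

\subsection{Integrality of the multiplicity}
Put $\nu=\bar u'(s)$.  Integrating $K\,dA=-(u_{xx}+u_{yy})\,dx\,dy$ over $B_s$
gives $\int_{B_s}K\,dA=-2\pi\nu$.  Hence $|\nu|\leq C$ and
\begin{equation}\label{eq:gauss_bonnet}
  \E(f,B_s)=\int_{B_s}|\mH|^2\,dA+2\pi\nu.
\end{equation}

\begin{Lem}\label{lem:round}
  There are an integer $m$ with $\nu=m+O(\epsilon)$, a number $\rho>0$, and a
  vector $\zeta_0\in\C^{n+1}$ with orthonormal real and imaginary parts such
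  that, uniformly in $x$,
  \begin{equation}\label{eq:round}
    (F_x+iF_y)(x,s)=\rho\,\big(e^{imx}\zeta_0+O(\epsilon)\big).
  \end{equation}
\end{Lem}

\begin{proof}
  Along $y=s$ the orthonormal vectors $e_1=e^{-u}F_x$ and $e_2=e^{-u}F_y$
  satisfy
  \[ \partial_xe_1=-u_ye_2+e^u\sff(e_1,e_1),\qquad
  \partial_xe_2=u_ye_1+e^u\sff(e_1,e_2). \]
  For $\zeta=e_1+ie_2$ it follows that
  \[ \big|\partial_x(e^{-i\nu x}\zeta)\big|\leq\sqrt2\,|u_y-\nu|+e^u|\sff|. \]
  By \eqref{eq:quiet} and the Cauchy--Schwarz inequality, the right hand side
  has integral $O(\epsilon)$.  Thus $\zeta(x)=e^{i\nu x}\zeta_0+O(\epsilon)$
  for $0\leq x\leq2\pi$, where $\zeta_0=\zeta(0)$.  Because
  $\zeta(2\pi)=\zeta_0$, we obtain $e^{2\pi i\nu}=1+O(\epsilon)$, so that
  $\nu=m+O(\epsilon)$ for an integer $m$.  Finally, the bound on $u_x$ in
  \eqref{eq:quiet} shows that $e^u=\rho(1+O(\epsilon^2))$ along the circle,
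  where $\rho=e^{\bar u(s)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:band}}
It suffices to prove the estimate for $B_s\subset B_T$.  If $m\geq-1$, then
\eqref{eq:gauss_bonnet} and Lemma~\ref{lem:area} give
\[ \E(f,B_s)\geq6\pi+2\pi m-C\epsilon\geq4\pi-C\epsilon. \]

Now let $m\leq-2$, and recall that $|m|\leq C$.  The vector
$\eta(x)=\Im(e^{imx}\zeta_0)$ has length one.  The imaginary part of
\eqref{eq:round}, and its real part after integration in $x$, give
\[ F_y(x,s)=\rho\big(\eta(x)+O(\epsilon)\big),\qquad
F(x,s)-a=\frac\rho m\big(\eta(x)+O(\epsilon)\big) \]
for some $a\in\R^{n+1}$.  After moving $a$ by less than $\rho\epsilon$ we may
assume that $a\notin F(X)$.  The inverted immersion
$\tilde F=(F-a)/|F-a|^2$ has $\log|\tilde F_x|=u-\log|F-a|^2$.  The number
which takes the place of $\nu$ for $\tilde F$ is therefore
\[ \tilde\nu=\nu-\frac1{2\pi}\int_{y=s}
\frac{2\langle F-a,F_y\rangle}{|F-a|^2}\,dx=\nu-2m+O(\epsilon)
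=|m|+O(\epsilon). \]
Formula \eqref{eq:gauss_bonnet} holds for $\tilde F$ as well, with the same
left hand side.  Dropping the mean curvature term we conclude that
\[ \E(f,B_s)\geq2\pi\tilde\nu\geq4\pi-C\epsilon, \]
as claimed.\qed

\section{The Main Theorem and its Proof}
\label{sec:proof}

\subsection{Main theorem of the paper}
Here is the quantitative version of the theorem in the introduction.

\begin{The}\label{the:main}
  Let $X$ be a closed non--orientable conformal surface of genus $k$.
  \begin{itemize}
  \item[I.] There is a conformal immersion $X\to\R^4$ which is super conformal
    and has $\W=2\pi(k+2)$.
  \item[II.] If $X$ is $T$--long, then every conformal immersion
    $f\colon X\to\R^n$ satisfies
    \[ \W(f)\geq2\pi(k+2)-C\,T^{-1/2}, \]
    where $C$ depends on $k$ only.
  \end{itemize}
  In particular $\sup_X\W_n(X)=2\pi(k+2)$ for every $n\geq4$.
\end{The}

For large normal Euler number we obtain the constrained minimum in every
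conformal class.

\begin{Cor}\label{cor:euler}
  Let $e$ be an even integer.
  \begin{itemize}
  \item If $|e|\geq2k$, then for every $X$ the minimum of $\W$ among the
    conformal immersions $X\to\R^4$ with normal Euler number $e$ is attained
    and equals $2\pi(2-k+|e|)$.  The minimizers are exactly the super
    conformal ones.
  \item If $|e|<2k$ and $X$ is $T$--long with $T$ sufficiently large, then no
    conformal immersion $X\to\R^4$ with normal Euler number $e$ is super
    conformal.
  \end{itemize}
\end{Cor}

\begin{proof}
  If $|e|\geq2k$, apply Proposition~\ref{pro:existence} with $d=2-k+|e|$.  The
  resulting immersion gives equality in \eqref{eq:wintgen}, so it or its
  mirror image has normal Euler number $e$.  The first statement now follows
  from \eqref{eq:wintgen}.  If $|e|<2k$, a super conformal immersion would
  have $\W\leq2\pi k$, which Theorem~\ref{the:main} excludes for large $T$.
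\end{proof}

The threshold $2k$ coincides with the largest normal Euler number that an
embedding can have, by Massey's proof \cite{Ma} of Whitney's conjecture.  We
make no claim that our minimizers with $|e|=2k$ are embedded.

\begin{Cor}\label{cor:eigenvalue}
  For every Riemannian metric on the closed non--orientable surface of genus
  $k$, the first non--zero eigenvalue of the Laplacian satisfies
  \[ \lambda_1\Area\leq4\pi(k+2). \]
\end{Cor}

\begin{proof}
  Li and Yau \cite{LY} showed that $\lambda_1\Area\leq2\W(f)$ for every
  conformal immersion $f$ of a closed Riemannian surface into $\R^n$.  Apply
  this to the immersion in part~I of Theorem~\ref{the:main}.
\end{proof}

For $k=1$ equality holds for the round metric.

\subsection{Proof of the main theorem}
Part~I is Proposition~\ref{pro:existence} with $d=k+2$.  In part~II we may
assume that $\W(f)\leq2\pi(k+2)$.  The $k$ bands are disjoint and the
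integrand of $\E$ is non--negative.  Hence \eqref{eq:WE} and
Proposition~\ref{pro:band} give
\[ \W(f)\geq2\pi(2-k)+4\pi k-C\,T^{-1/2}=2\pi(k+2)-C\,T^{-1/2}. \]
Since $T$--long surfaces exist for every $T$, and $\R^4\subset\R^n$ for
$n\geq4$, the two parts together determine the supremum.\qed

\appendix

\section{}

The following estimate was used in Lemma~\ref{lem:circle}.  Its constant
depends neither on the surface nor on the length of the cylinder.

\begin{Lem}\label{lem:cylinder}
  Let the cylinder $\R/2\pi\Z\times(0,t)$, $t>6$, be conformally embedded in a
  closed connected Riemannian surface $X$.  For $u\in C^\infty(X)$ let
  $\bar u(y)$ be the mean value of $u$ over $x$.  Then
  \[ \int_3^{t-3}\!\!\int_0^{2\pi}|\nabla(u-\bar u)|\,dx\,dy\leq
  c\int_X|\Delta u|\,dA, \]
  where the gradient refers to $dx^2+dy^2$ and $c$ is an absolute constant.
\end{Lem}

\begin{proof}
  In this proof ``bounded'' means bounded by an absolute constant.  Both
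  $\Delta u\,dA$ and the Dirichlet integral are conformally invariant, so on
  the cylinder we may compute with the flat metric.  Let $V$ be a smooth
  vector field with $|V|\leq1$ and compact support in $\{3<y<t-3\}$, and let
  $\bar V$ be its mean over $x$.  We construct a bounded smooth function
  $\Phi$ on $X$ with $\Delta\Phi\,dA=\Div(V-\bar V)\,dx\,dy$.  Then
  \[ \int\nabla(u-\bar u)\cdot V\,dx\,dy=\int\nabla u\cdot(V-\bar V)\,dx\,dy
  =-\int_X\Phi\,\Delta u\,dA, \]
  and the lemma follows by taking the supremum over $V$.

  On the infinite cylinder consider
  \[ G(x,y)=\frac1{2\pi}\log\big|1-e^{-|y|+ix}\big|
  =-\frac1{2\pi}\sum_{l\geq1}\frac{e^{-l|y|}\cos lx}{l}. \]
  This function has integrable gradient and satisfies
  $\Delta G=\big(\delta(x)-\frac1{2\pi}\big)\delta(y)$.  The convolution
  $\varphi=G*\Div V$ is therefore smooth and bounded, has mean zero on every
  circle, and solves $\Delta\varphi=\Div(V-\bar V)$.  It is harmonic for $y<3$
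  and for $y>t-3$, so its gradient is bounded for $y\leq2$ and for
  $y\geq t-2$.  Let $\kappa(y)$ be a cutoff function with bounded
  $C^2$--norm which equals $1$ on $[2,t-2]$ and vanishes outside $[1,t-1]$.
  Then
  \[ \Delta(\kappa\varphi)=\Div(V-\bar V)+r_1+r_2, \]
  where $r_1$ and $r_2$ are bounded, have integral zero, and are supported in
  $Z_1=\{1\leq y\leq2\}$ and $Z_2=\{t-2\leq y\leq t-1\}$, respectively.

  Solve $\Delta\varphi_1\,dA=r_1\,dx\,dy$ on $X$, and normalize $\varphi_1$ to
  have mean zero over $\{0<y<3\}$.  The Poincar\'e inequality on this fixed
  cylinder gives
  \[ \int_X|\nabla\varphi_1|^2\,dA=-\int r_1\varphi_1\,dx\,dy\leq
  c\Big(\int_X|\nabla\varphi_1|^2\,dA\Big)^{1/2}. \]
  So $\varphi_1$ is bounded in $W^{1,2}$ on $\{0<y<3\}$, and interior elliptic
  estimates show that it is bounded on $Z_1$.  Outside $Z_1$ it is harmonic,
  hence it is bounded on all of $X$ by the maximum principle.  Define
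  $\varphi_2$ in the same way using $r_2$.  Then
  $\Phi=\kappa\varphi-\varphi_1-\varphi_2$ has the required properties.
\end{proof}

\end{document}
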